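# Energy-Optimal Broadcast in Radio Networks of Unknown Topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the randomized energy complexity of broadcast in radio networks with $n$ vertices and maximum degree $\Delta$. It is $\Theta(\log n)$ with collision detection and $\Theta(\log n\log\Delta)$ without it. The lower bounds are due to Chang, Dani, Hayes, He, Li and Pettie (2018). We give matching algorithms, closing both gaps left by their work. The algorithms use $O(\log n)$-bit messages and run in time $O(n^{1+\xi})$ for any constant $\xi>0$. They also elect a leader and build a spanning tree, after which every further broadcast costs $O(1)$ energy.

## 1. Introduction

### Model

We use the model of [3]. The network is an unknown connected graph $G$ with at most $n$ vertices and maximum degree at most $\Delta$, where $2\le\Delta\le n$. Vertices know $n$ and $\Delta$, have private randomness, and start at the same time.

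In each time slot a vertex transmits, listens, or sleeps. A listener receives a message if exactly one neighbor transmits, and hears silence if none does. If two or more neighbors transmit, the listener hears noise in the **CD** model and silence in the **No-CD** model.

The *energy* of an algorithm is the maximum number of slots in which any one vertex transmits or listens. In *broadcast*, a source must deliver its message to every vertex with probability $1-1/\mathrm{poly}(n)$. Logarithms are base 2, and we may assume that $n$ is large.

### Previous and new results

Chang et al. [3, Theorem 2] proved that broadcast requires $\Omega(\log n)$ energy in CD and $\Omega(\log n\log\Delta)$ energy in No-CD, whatever the running time. The same paper gives the best previous upper bounds.

| Model | Lower bound [3] | Previous upper bound [3] | This paper |
|---|---|---|---|
| CD | $\Omega(\log n)$ | $O\!\left(\log n\,\frac{\log\log\Delta}{\log\log\log\Delta}\right)$ | $O(\log n)$ |
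| No-CD | $\Omega(\log n\log\Delta)$ | $O(\min\{\Delta,\log n\}\log n\log\Delta)$ | $O(\log n\log\Delta)$ |

For unbounded degree, the No-CD complexity was thus known only to lie between $\log^2 n$ and $\log^3 n$. Both gaps are restated in [4]. Later work treats breadth-first search [4, 6], independent sets [8], aggregation [5], and lower bounds for other problems [7]. To our knowledge, neither gap has been narrowed.

**Theorem 1.** Fix constants $c,\xi>0$. In each of the two models there is an algorithm with $O(\log n)$-bit messages and running time $O(n^{1+\xi})$ that builds a rooted spanning tree with probability at least $1-n^{-c}$. In every execution its energy is

- $O(\log n)$ in CD;
- $O(\log n\log\Delta)$ in No-CD.

On the success event, any number of subsequent broadcasts, from arbitrary sources, can be performed one at a time without error. Each takes $O(1)$ energy and $O(n^{1+\xi})$ time, and adds an $O(\log n)$-bit header to the message.

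**Corollary 2.** The randomized energy complexity of broadcast is $\Theta(\log n)$ in CD and $\Theta(\log n\log\Delta)$ in No-CD.

Our CD algorithm also improves on the $O(\Delta n^{1+\xi})$ running time of the CD algorithm in the table.

### The idea

Our sampling resembles the *Bad Santa* strategy of King, Phillips, Saia and Young [1]. A listener needs just one message, and at least half of the slots contain one. It therefore samples a few slots and sleeps through the rest. A deterministic fallback backs up the sampling, since errors at individual hops would accumulate over a large network. In the multi-round version, the listener raises its sampling rate after each empty round.

That paper concerns faulty nodes on a known grid with a given collision-free schedule. Our listeners also need just one message, but face contention in an unknown graph. We merge clusters for $O(\log n)$ phases, and in each phase a cluster needs to find just one outgoing edge.

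- **In No-CD,** we back up random sampling with one deterministic probe. A hop with a single sender then never fails. A hop with several senders may fail, but its redundant inputs stop the errors from accumulating.
- **In CD,** we take $O(1)$ samples per phase and carry the sampling rates from phase to phase, raising them after silence. A random coloring supplies an analogue of the "at least half" promise with constant probability. Merges can make the rates badly wrong. Our main technical contribution is a potential function showing that the rates recover quickly enough overall.

We also use several known ideas. Borůvka-style merging with coin flips is standard. Communicating along layered trees with few wake-ups appears in [3, 9, 10]. Our sampling frames are the low-energy form [3, 4] of Decay [2]. Adjusting rates from collision feedback goes back at least to Willard [11], and random sets of slots are used to separate clusters in [4].

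## 2. Tools

### Frames

A *frame* consists of slots called levels $0,1,\dots,J$. Each sender transmits at level 0. It also draws $j\ge1$ with probability $2^{-j}$, and transmits at level $j$ if $j\le J$.

A sender therefore spends at most two units of energy per frame. At any fixed level $j$, the senders transmit independently with probability $2^{-j}$.

For a power of two $q$, *listening at rate $q$* means listening only to the level at which this probability is $\min\{1,q\}$.

### Tree operations

We maintain a rooted spanning forest of $G$, whose trees are called *clusters*. Vertices have distinct names, which the algorithms only copy and test for equality. Besides ordinary radio slots, we allow three idealized operations. Each runs in all clusters at once.

**Down** (cost 1). Proceeding from the roots to the leaves, each vertex receives its parent's message and then sends one message to all its children.

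**Up($m$)** (cost $m$). There are $m$ separate *lanes*. Proceeding from the leaves to the roots, each vertex obtains, on each lane, the radio feedback generated by its children alone. It may then send one message on each lane to its parent. Siblings can collide, but there is no other interference.

To *color* the clusters, each root picks red or blue uniformly at random and announces it with a Down. A blue vertex $u$ that hears a red neighbor $w$ may create the *proposal* $(u,w)$. Proposals travel only from child to parent. In a phase, a vertex holds at most one proposal: its own if it created one, and otherwise the first it receives.

**Join** (cost 1). Every blue cluster whose root holds a proposal $(u,w)$ is re-rooted at $u$, and $w$ becomes the parent of $u$.

Blue clusters attach only to red clusters, so Join produces a forest. It never removes an undirected forest edge.

**Proposition 3.** Fix $c,\xi>0$. Consider an algorithm with $O(\log n)$-bit messages that can start from any rooted spanning forest. Suppose it follows a fixed schedule of $\operatorname{polylog} n$ ordinary slots and $O(\log n)$ tree operations, each with $O(\log n)$ lanes. Suppose that, for each vertex, its number of awake ordinary slots plus the cost of the tree operations is at most $E$.

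Then the algorithm can be simulated in the radio network, with failure probability at most $n^{-c}$, from a starting forest independent of its coins. The simulation uses $O(\log n)$-bit messages and $O(n^{1+\xi})$ time. Its energy is $O(E+\log n)$ in CD and $O(E+\log n\log\Delta)$ in No-CD.

On the success event, every further Down or Up(1) on the final forest is error-free and takes $O(1)$ energy and $O(n^{1+\xi})$ time.

We prove Proposition 3 in Section 5. Sections 3 and 4 work with the idealized operations.

## 3. Without collision detection

Let $J=\lceil\log\Delta\rceil$. A *block* consists of eight independent frames.

**Lemma 4.** Suppose a vertex listens to a whole block in which it has $k$ senders, where $1\le k\le\Delta$. It receives a message with probability 1 if $k=1$, and with probability at least $3/4$ otherwise.

*Proof.* If $k=1$, level 0 delivers the message. Otherwise let $q=2^{-\lceil\log k\rceil}\in(1/(2k),1/k]$. At level $\lceil\log k\rceil$ of a frame, exactly one sender transmits with probability
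$$kq(1-q)^{k-1}\ge \frac1{2e}>\frac16 .$$
All eight frames fail with probability at most $(5/6)^8<1/4$. ∎

A phase has four steps.

1. Color the clusters.
2. Red vertices send their names in one block of ordinary slots, and blue vertices listen to the whole block. A blue vertex creates a proposal for the first name it hears, if any.
3. Run Up($8(J+1)$), treating the lanes as the slots of a block. Every vertex holding a proposal sends it in this block, using fresh coins.
4. Join.

A phase costs $O(\log\Delta)$. Although a cluster may be very deep, step 3 needs no further amplification.

**Lemma 5.** Fix the outcome of steps 1 and 2. If some vertex of a cluster created a proposal, then its root holds a proposal after step 3 with probability at least $1/2$.

*Proof.* Call a vertex *relevant* if its subtree contains a creator of a proposal. Let $f(v)$ be the probability that $v$ ends up with no proposal. We show by induction from the leaves that $f(v)\le1/2$ for every relevant $v$.

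If $v$ is a creator, then $f(v)=0$. Assume it is not.

If $v$ has exactly one relevant child $y$, no other child can send. Lemma 4 with $k=1$ gives $f(v)=f(y)$.

Otherwise $v$ has at least two relevant children. Whether they hold proposals depends on disjoint sets of coins, so the probability that no child holds one is at most $(1/2)^2$. Given any nonempty set of children holding proposals, their transmissions use fresh coins, and reception fails with probability at most $1/4$. Hence $f(v)\le 1/4+1/4$. ∎

**Proposition 6.** From any starting forest, $O(\log n)$ phases leave a single cluster with probability at least $1-n^{-c}$.

*Proof.* Suppose there are $N\ge2$ clusters. Every cluster $C$ has an edge $uw$ with $u\in C$ and $w\notin C$. With probability $1/4$, $u$ is blue and $w$ is red. By Lemmas 4 and 5, $C$ therefore joins another cluster with probability at least
$$\frac14\cdot\frac34\cdot\frac12=\frac3{32}.$$
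The new number $N'$ of clusters satisfies $\mathbb E[N'-1]\le\frac{29}{32}(N-1)$. This also holds when $N=1$. By Markov's inequality, more than one cluster remains after $\tau$ phases with probability at most $n(29/32)^\tau$. ∎

## 4. With collision detection

Here a phase must cost $O(1)$, so we cannot search for the right sampling rates anew in each phase.

### The algorithm

Each vertex $v$ stores a number $a_v$. All vertices of a cluster $C$ store a common number $B_C$. These numbers start at 1 and are always powers of two, possibly smaller than 1.

For the analysis, let $x_v$ be the number of neighbors of $v$ outside its cluster, and define
$$X_C=\sum_{v\in C}x_v,\qquad W_C=\sum_{v\in C}a_v,\qquad \Psi_C=\sum_{v\in C}\Big(a_v+\frac{x_v^2}{a_v}\Big).$$
Informally, $a_v$ estimates $x_v$ and $B_C^2$ estimates $W_C$. By Cauchy–Schwarz,
$$X_C^2\le W_C\Psi_C. \tag{1}$$

Fix the constants $L=2^{13}$ and $\lambda=2L^4$. A phase has three steps, all using fresh randomness.

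**Step 1: merge.**

- Color the clusters. Each red vertex sends its name and its cluster's $B$-value in one frame.
- Each vertex $u$ of a blue cluster $C$ *volunteers* with probability $\min\{1,a_u/(\lambda B_C^2)\}$.
- A volunteer $u$ listens to the frame at rate $1/(\lambda a_u)$. If it hears a vertex $w$ of a cluster $D$ with $B_D\ge B_C/\lambda$, it creates the proposal $(u,w)$ and attaches $B_D$.
- Run Up(1), with every holder of a proposal sending it. Then Join. Each joining cluster adopts the attached value $B_D$, using a Down.

**Step 2: adjust the cluster estimates.** Repeat the following $\log(2\lambda)$ times.

- Each $v\in C$ volunteers with probability $\min\{1,a_v/B_C^2\}$.
- Run Up(1). A vertex sends if it volunteered or if it heard a message or noise. The root thus learns exactly whether anyone in $C$ volunteered.
- The root doubles $B_C$ if someone volunteered and halves it otherwise. It announces the result with a Down.

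**Step 3: adjust the vertex estimates.** Repeat the following five times.

- Perform three trials. In each trial, color the clusters afresh. Red vertices send in one frame and blue vertices send in another. Each $v$ listens at rate $1/a_v$ in the frame of the opposite color.
- Vertex $v$ halves $a_v$ if all three trials were silent, and doubles it otherwise.

A phase costs $O(1)$. Over $O(\log n)$ phases, all exponents have absolute value $O(\log n)$. Thus frames with $J=O(\log n)$ suffice, and messages have $O(\log n)$ bits.

### Analysis

We track three sums over the current clusters:
$$P=\sum_C\sqrt{X_C},\qquad U=\sum_C\sqrt{\Psi_C},\qquad Z=\sum_C\Big(B_C+\frac{X_C}{B_C}\Big).$$
The sum $P$ measures the remaining work. The sums $U$ and $Z$ are comparable to $P$ when the estimates are accurate.

In each of the next three lemmas, we condition on the state before the step. Primes denote values after it.

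**Lemma 7.** Step 3 leaves $P$ and $Z$ unchanged, and $\mathbb E U'\le U/2+6P$.

*Proof.* Only the values $a_v$ change. Consider one repetition at a vertex $v$. Write $a=a_v$ and $x=x_v$, and let $a^+$ be the updated value. We claim that
$$\mathbb E\Big[a^++\frac{x^2}{a^+}\Big]\le\frac34\Big(a+\frac{x^2}{a}\Big)+8x. \tag{2}$$
If $x=0$, then $a^+=a/2$ and (2) holds. Suppose $x\ge1$.

Only neighbors outside $v$'s cluster can have the opposite color. By a union bound, $v$ doubles its estimate with probability at most $3x/a$.

In one trial, let $Y$ be the number of neighbors of the opposite color. Flipping the colors of all clusters except that of $v$ maps $Y$ to $x-Y$. Hence $\Pr[Y\ge x/2]\ge1/2$, and with probability at least $7/8$ some trial has $Y\ge x/2$.

Given the colors, such a trial is never silent if $a\le1$. If $a>1$, it is silent with probability at most $e^{-x/(2a)}\le2a/x$. So $v$ halves its estimate with probability at most $1/8+2a/x$. It follows that
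$$\mathbb E a^+\le\frac a2+\frac{3a}{2}\cdot\frac{3x}{a}=\frac a2+\frac92x,$$
$$\mathbb E\frac{x^2}{a^+}\le\frac{x^2}{a}\Big(\frac12+\frac32\Big(\frac18+\frac{2a}{x}\Big)\Big)=\frac{11}{16}\cdot\frac{x^2}{a}+3x.$$
This proves (2).

Iterating (2) five times and summing over $C$ gives $\mathbb E\Psi_C'\le\Psi_C/4+32X_C$. By Jensen's inequality,
$$\mathbb E\sqrt{\Psi'_C}\le\tfrac12\sqrt{\Psi_C}+6\sqrt{X_C}.$$
Summing over clusters proves the lemma. ∎

**Lemma 8.** Step 2 leaves $P$ and $U$ unchanged, and $\mathbb E Z'\le Z/(2\lambda)+6U$.

*Proof.* Only the values $B_C$ change. Fix a cluster, drop its subscript, and consider one repetition. Put $y=\sqrt W/B$.

Someone volunteers with probability at most $\min\{1,y^2\}\le y$. Nobody volunteers with probability at most $e^{-y^2}\le1/y$. The updated value $B^+$ therefore satisfies
$$\mathbb E B^+\le\frac B2+\frac32\sqrt W,\qquad \mathbb E\frac X{B^+}\le\frac X{2B}+\frac32\cdot\frac X{\sqrt W}.$$
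We have $\sqrt W\le\sqrt\Psi$, and (1) gives $X/\sqrt W\le\sqrt\Psi$. Thus
$$\mathbb E\Big[B^++\frac X{B^+}\Big]\le\frac12\Big(B+\frac XB\Big)+3\sqrt\Psi.$$
Iterate $\log(2\lambda)$ times and sum over clusters. ∎

**Lemma 9.** After Step 1 we always have $P'\le P$, $U'\le U$ and $Z'\le\lambda Z$. Moreover, with $\gamma=1/(128\lambda^2L^2)$,
$$\mathbb E[P-P']\ge\gamma\Big(P-\frac{8(U+Z)}L\Big).$$

*Proof.* Merging changes no $a_v$ and increases no $x_v$. The $X$-value and the $\Psi$-value of a merged cluster are therefore at most the corresponding sums over its parts. Since the square root is subadditive, $P'\le P$ and $U'\le U$.

A merged cluster keeps the value $B_D$ of its red part $D$, and each blue part $C$ has $X_C/B_D\le\lambda X_C/B_C$. Hence $Z'\le\lambda Z$.

If there is only one cluster, then $P=0$ and the last claim is trivial. So assume that $X_C\ge1$ for all $C$.

*The gain from a join.* For $\alpha,\beta\ge0$,
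$$\sqrt\alpha+\sqrt\beta-\sqrt{\alpha+\beta}\ge\tfrac12\sqrt{\min\{\alpha,\beta\}}.$$
For each red cluster $D$, start from $X_D$ and add the $X$-values of the joining clusters one at a time. Every partial sum is at least $X_D$, so
$$P-P'\ge\frac12\sum_{C\text{ joins }D}\sqrt{\min\{X_C,X_D\}}. \tag{3}$$

*Usable edges.* Orient each inter-cluster edge as $e=(u,w)$, with $u\in C$, $w\in D$ and $X_C\le X_D$, breaking ties arbitrarily. Give it weight $\mu(e)=1/\sqrt{X_C}$. Since $P=\sum_e(X_C^{-1/2}+X_D^{-1/2})$, the total weight is at least $P/2$.

Call a cluster $C$ *calibrated* if
$$\sqrt{\Psi_C}+B_C+X_C/B_C\le L\sqrt{X_C}.$$
A calibrated cluster has $\sqrt{X_C}\le LB_C$, and satisfies
$$\Psi_C\le L^2X_C,\qquad B_C\le L\sqrt{X_C},\qquad W_C\le L^4B_C^2=\lambda B_C^2/2. \tag{4}$$

Call $e=(u,w)$ *usable* if

1. $C$ is calibrated;
2. $x_u\le\lambda a_u/2$;
3. $B_D\ge B_C/\lambda$.

We bound the weight of the other edges.

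- Edges violating condition 1 have total weight at most $\sum_{C\text{ not calibrated}}\sqrt{X_C}\le(U+Z)/L$.
- A vertex violating condition 2 has $x_u\le2x_u^2/(\lambda a_u)$. In a calibrated cluster $C$, such vertices are incident to at most $2\Psi_C/\lambda\le X_C/4$ inter-cluster edges. So edges satisfying 1 but violating 2 have total weight at most $P/4$.
- An edge satisfying 1 but violating 3 has $\mu(e)\le L/B_C\le L/(\lambda B_D)$. These edges have total weight at most $(L/\lambda)\sum_DX_D/B_D\le Z/L$.

Consequently,
$$\sum_{e\text{ usable}}\mu(e)\ge\frac P4-\frac{2(U+Z)}L. \tag{5}$$

*The probability of using an edge.* Fix a usable edge $(u,w)$. With probability $1/4$, $C$ is blue and $D$ is red. Condition on any such coloring.

By (4), the numbers $a_v/(\lambda B_C^2)$ for $v\in C$ sum to at most $1/2$. So $u$ is the only volunteer in $C$ with probability at least $a_u/(2\lambda B_C^2)$.

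Let $q=1/(\lambda a_u)$. Since $1\le x_u\le\lambda a_u/2$, we have $q\le x_uq\le1/2$. At most $x_u$ neighbors of $u$ are red. Independently of the volunteering, $w$ is therefore the only neighbor of $u$ transmitting at the level of rate $q$ with probability at least $q(1-x_uq)\ge1/(2\lambda a_u)$.

If both events occur, condition 3 ensures that $u$ creates the proposal $(u,w)$. It is the only proposal in $C$, so it reaches the root. Hence $C$ joins $D$ along this edge with probability at least
$$\frac14\cdot\frac{a_u}{2\lambda B_C^2}\cdot\frac1{2\lambda a_u}=\frac1{16\lambda^2B_C^2}\ge\frac1{16\lambda^2L^2X_C}.$$

Such a join contributes $\sqrt{X_C}/2$ to (3). By linearity of expectation,
$$\mathbb E[P-P']\ge\frac1{32\lambda^2L^2}\sum_{e\text{ usable}}\mu(e).$$
Now apply (5). ∎

**Proposition 10.** From any starting forest, $O(\log n)$ phases leave a single cluster with probability at least $1-n^{-c}$.

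*Proof.* Let stars denote values after a whole phase. Applying Lemmas 9, 8 and 7 in that order gives
$$\mathbb EP^*\le(1-\gamma)P+\frac{8\gamma}{L}(U+Z),\qquad \mathbb EZ^*\le\frac Z2+6U,\qquad \mathbb EU^*\le\frac U2+6P.$$
Define
$$\Phi=\frac{180}{\gamma}P+24U+Z.$$
Since $1440/L<1/4$,
$$\mathbb E\Phi^*\le\Big(\frac{180}\gamma-36\Big)P+\Big(18+\frac14\Big)U+\frac34Z\le\Big(1-\frac\gamma5\Big)\Phi.$$

Initially all estimates equal 1, so $P,U,Z\le n^2$ and $\Phi=O(n^2)$. While two or more clusters remain, connectivity of $G$ gives $P\ge1$ and hence $\Phi\ge1$. By Markov's inequality, two or more clusters remain after $\tau$ phases with probability $O(n^2)(1-\gamma/5)^\tau$. ∎

## 5. Implementing the tree operations

We now prove Proposition 3. We use one published primitive.

**Local broadcast** ([2] and [3, Section 4]). Let $S$ and $R$ be disjoint vertex sets, where each vertex of $S$ holds a message. For any constant $b$, there is a protocol after which, with probability at least $1-n^{-b}$, every vertex of $R$ with a neighbor in $S$ has received the message of one such neighbor. It takes $O(\log n\log\Delta)$ time. Its energy is $O(\log n)$ in CD and $O(\log n\log\Delta)$ in No-CD. Its behavior does not depend on the contents of the messages.

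Fix an integer $h>4/\xi$. By increasing $n$ by at most a constant factor, assume that $n=s^h$ with $s$ a power of two.

Each vertex will listen at a few random times inside a window much longer than its degree. We first build a starting forest that keeps the total length of these windows small along every tree path.

### The starting forest

Each vertex independently picks a *rank* in $\{0,\dots,h\}$, with $\Pr[\text{rank}\ge i]=s^{-i}$. For $i=h,\dots,1$, run a local broadcast from the vertices of rank $i$ to the parentless vertices of smaller rank. A receiver takes the first vertex it hears as its parent. Ranks increase along parent pointers, so the result is a forest $F_0$.

The *anchor* of $v$ is its parent in $F_0$, or $v$ itself if it has none. Let $\kappa(v)$ be the rank of this anchor. If the local broadcasts succeed, $\kappa(v)$ is the largest rank among $v$ and its neighbors.

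With probability $1-O(n^{-c-1})$, the local broadcasts succeed and:

- **(a)** $\deg(v)\le s^{\kappa(v)+2}$ for every $v$;
- **(b)** for every $i$, at most $ns^{1-i}$ vertices have rank $i$.

For (a), the case $\kappa(v)=h$ is trivial. If $i<h$ and $\deg(v)>s^{i+2}$, then the probability that no neighbor of $v$ has rank above $i$ is at most $e^{-s}$. For (b), the expected number is at most $ns^{-i}$, and $ns^{1-i}\ge s$. A Chernoff bound gives failure probability at most $2^{-s}$. A union bound proves both claims, and we condition on them from now on.

### Windows

Define the *width* $g(v)=s^{\kappa(v)+3}$. It never changes, and (a) gives $g(v)\ge s\deg(v)$.

In the current forest, let $t(v)$ be the sum of the widths on the path from the root to $v$, including both ends. The *window* of $v$ is the integer interval
$$I(v)=(t(v)-g(v),\,t(v)].$$
A child's window begins immediately after its parent's window ends.

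**Lemma 11.** In every rooted forest containing the undirected edges of $F_0$, every vertex has $t(v)\le H:=3(h+1)ns^4$.

*Proof.* A vertex with anchor $z$ is either $z$ or a forest neighbor of $z$. A simple path in a forest contains at most two forest neighbors of $z$, and hence at most three vertices with anchor $z$. By (b), the widths on the path sum to at most $\sum_{i=0}^h3\cdot ns^{1-i}\cdot s^{i+3}=H$. ∎

We maintain the invariant that each vertex knows its own values $g$ and $t$, and its parent's name and width. It then also knows its parent's window.

To establish the invariant, senders in the construction of $F_0$ include their names and their values $g$ and $t$. A vertex of rank $i$ already knows these when it sends, because it can acquire a parent only at an earlier stage.

### The schedule

Let $K=\lceil h(c+3)\rceil$. The name of $v$ is a table of independent uniform random numbers
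$$\sigma_v(i,k)\in\{1,\dots,s^{i+3}\},\qquad 0\le i\le h,\quad 1\le k\le K.$$
Names have $O(\log n)$ bits. They are all distinct except with probability at most $n^2s^{-K}\le n^{-c-1}$.

Each operation is divided into $H$ *ticks*.

- **Down.** Ticks run in increasing order, with one slot each. Vertex $v$ transmits its message at all ticks $t(v)+\sigma_v(i,k)$ that are at most $H$. A child $y$ of $v$ listens at the $K$ ticks $t(v)+\sigma_v(\kappa(y),k)$.
- **Up($m$).** Ticks run in decreasing order, with one slot per lane. Vertex $v$ listens at the $K$ ticks $t(v)-g(v)+\sigma_v(\kappa(v),k)$. Its children repeat their transmissions at each of these ticks.

In both operations, a vertex listens inside its own window and transmits only after that window has passed. Down takes $O(1)$ energy and Up($m$) takes $O(m)$ energy.

In both descriptions, call $v$ the *owner* of the transmissions. Every message is tagged with its owner's name. A listening tick is *clean* if no neighbor of the listener is scheduled at that tick for a different owner, whether or not that neighbor has anything to send.

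On each lane, the listener decodes as follows. If some tick delivers a correctly tagged message, it outputs that message. Otherwise it outputs noise if all $K$ ticks were noisy, and silence if not.

If names are distinct and at least one tick is clean, this reproduces the idealized feedback:

- With no intended sender, no message has the correct tag, and the clean tick is silent.
- With one intended sender, the clean tick delivers its message.
- With several intended senders, every tick has a collision.

Call a forest *well scheduled* if every listener has a clean tick in Down and in Up.

**Lemma 12.** Any fixed rooted forest containing the edges of $F_0$ is well scheduled with probability $1-O(n^{-c-2})$ over the names.

*Proof.* Fix a listener $y$ and one of the two operations. Condition on all names except that of the owner for which $y$ listens. This determines the ticks at which neighbors of $y$ are scheduled for other owners. There are at most $(h+1)K\deg(y)$ such ticks.

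The $K$ listening ticks are independent and uniform in $I(y)$, which has at least $s\deg(y)$ elements. So none is clean with probability at most
$$\big((h+1)K/s\big)^K=O(n^{-c-3}).$$
Take a union bound over the listeners and the two operations. ∎

### Join

A red vertex $w$ appends $g(w)$ and $t(w)$ when it announces its name. Put $t'(w)=t(w)$.

Each holder $v$ of a proposal $(u,w)$ records a *tentative parent* $p'(v)$. This is $w$ if $v=u$, and otherwise the child from which the proposal came. The holder computes $t'(v)=t'(p'(v))+g(v)$. It appends its own name, its width and $t'(v)$ when forwarding the proposal.

Join is then a single Down on the old schedule. Each root announces its proposal, if it has one. The holders of that proposal are exactly the vertices on the path from $u$ to the root, and they adopt their tentative parents and values.

All other vertices keep their parents. Every vertex appends its new $t$-value to the Down message, so each of these other non-root vertices computes its own by adding its width to its parent's value. A root without a proposal keeps its value. The changes take effect when the operation ends, and the invariant is restored.

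### Correctness and cost

Consider the idealized execution from $F_0$, with the algorithm's own coins and with distinct abstract tokens as names. It passes through $O(\log n)$ forests. Each contains the edges of $F_0$, and none depends on the tables $\sigma_v$.

By Lemma 12 and a union bound, with probability $1-O(n^{-c-1})$ the names are distinct and all these forests, including the last, are well scheduled. On this event, induction over the operations shows that the real execution equals the idealized one. Being well scheduled does not depend on the messages sent, so all further Down and Up(1) operations on the final forest are also correct. The total failure probability is $O(n^{-c-1})\le n^{-c}$.

The running time is $H\operatorname{polylog}n=n^{1+4/h}\operatorname{polylog}n=O(n^{1+\xi})$. The energy is $O(E)$ plus that of $h$ local broadcasts. A vertex whose $t$-value exceeds $H$ simply halts, so the resource bounds hold in failing executions too. This proves Proposition 3. ∎

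## 6. Proof of Theorem 1

The algorithm of Section 3 has total cost $O(\log n\log\Delta)$, and that of Section 4 has total cost $O(\log n)$. Both use $O(\log^2n)$ ordinary slots and $O(\log n)$ tree operations. Apply Proposition 3 together with Proposition 6 or Proposition 10, each with $c+1$ in place of $c$. This gives a rooted spanning tree within the claimed bounds, and its root is a leader.

To broadcast, the source sends its message toward the root with one Up(1). At most one child of any vertex sends, so the message reaches the root. One Down then delivers it to every vertex. ∎

Corollary 2 follows from Theorem 1 and the lower bounds of [3].

**Limitations.** We have not optimized the constants, and those in Section 4 are very large. Our No-CD algorithm is slower than the $O(n\log\Delta\log^2n)$-time algorithm of [3], by a factor of at most $O(n^\xi)$. We do not settle the deterministic problem, nor whether optimal energy is compatible with time $\operatorname{diam}(G)\cdot\operatorname{polylog}n$.
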